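\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{example}{Example}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\Ocl}{\mathrm{Ocl}}
\newcommand{\Rocl}{\mathrm{Rocl}}
\newcommand{\Dyck}{\mathit{Dyck}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\afl}{\mathcal{F}}
\newcommand{\fold}{\mathit{fold}}
\newcommand{\dft}{\mathit{def}}
\newcommand{\lf}{^{\mathsf L}}
\newcommand{\rt}{^{\mathsf R}}
\newcommand{\Z}{\mathbb{Z}}

\title{The Intersection of the Linear and the One-Counter Languages\\ is not Principal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
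The linear languages can all be obtained from a single one by rational transductions, and so can
the one-counter languages. This paper shows that the intersection of these families has no such
generator, regardless of whether the counter may be tested for zero. Hence the context-free
languages, ordered by rational dominance, do not form a lattice. I obtain the corresponding result
for full AFLs as well.
\end{abstract}

\section{Introduction}

This paper deals with the question of what a one-turn pushdown store and a counter have in common.
The classical way to compare such devices is through \emph{rational dominance}: a language $U$
dominates $L$ if a finite transducer translates $U$ into $L$ \cite{Ni68,Be79}. A family consisting
of all languages dominated by one of its members is a \emph{principal cone}. Principality says that
a family is described by a single storage mechanism, used under an arbitrary finite control
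\cite{GG70}.

The linear languages and the one-counter languages form two of the basic principal cones of
context-free languages. Neither contains the other \cite{Gr69,Bo73}. Their obvious common members
are the one-turn counter languages, generated by $\{a^nb^n\mid n\geq 0\}$. The list of open problems
of Autebert, Beauquier, Boasson \& Nivat \cite{ABBN79} is one source of a group of conjectures
stating that intersections of this kind have only their obvious members. Brandenburg \cite{Br88}
refuted these conjectures. This removes the natural candidate for a generator of the intersection,
and leaves the question whether there is any generator at all. As far as I know, that question has
remained open.

Here I answer it negatively. I construct languages $L_1,L_2,\ldots$, each linear and accepted by a
counter without zero tests, such that a language that is both linear and one-counter dominates only
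finitely many of them.

The reason is a lower bound on the number of states. Normally such a bound says nothing about
dominance, since a transducer can supply as many states as it likes. It does so by guessing a run of
the device to be simulated. However, a generator $U$ of the intersection has \emph{two} acceptors,
which must agree even on words that record no sensible guess. The counter, having little memory,
accepts many such words. The linear acceptor then has to find its own reason for accepting them,
and for this the states of the transducer are of no help.

\paragraph{Overview of the paper}
Section~\ref{sec:cones} states the results, and Section~\ref{sec:languages} defines the languages
$L_m$. Sections~\ref{sec:folding} and~\ref{sec:counter} supply what I need about the two kinds of
acceptor. Section~\ref{sec:rigid} introduces \emph{rigid forms}, the quantities that a run of the
linear acceptor keeps track of, and Section~\ref{sec:test} presents the words on which I test it.
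Section~\ref{sec:one} shows that a run on a wrong test word has to concentrate on one of $m$
indices, and Section~\ref{sec:few} that few states allow few indices. Section~\ref{sec:proof}
completes the proof, and Section~\ref{sec:related} discusses related work.

\section{Cones, generators, and the main result}\label{sec:cones}

A morphism is \emph{alphabetic} if it maps each letter to a letter or to the empty word
$\varepsilon$. By Nivat's theorem \cite{Ni68}, the following is equivalent to the definition in
terms of transducers.

\begin{definition}
A language $U$ \emph{dominates} $L$, written $L\leq U$, if $L=\psi(\varphi^{-1}(U)\cap R)$ for
alphabetic morphisms $\varphi,\psi$ and a regular language $R$. A \emph{cone} is a family of
languages that is downward closed under $\leq$. It is \emph{principal} if it equals
$\cone(U):=\{L\mid L\leq U\}$ for some $U$.

A \emph{full AFL} is a cone closed under union, concatenation and star. Let $\afl(\mathcal L)$ be
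the least full AFL containing the family $\mathcal L$. A full AFL is \emph{principal} if it equals
$\afl(\{U\})$ for some $U$.
\end{definition}

Let $\Lin$ be the family of linear context-free languages, and $\Ocl$ the family accepted by
nondeterministic one-counter automata. A transition of such an automaton reads a letter or nothing,
tests whether the counter is zero or positive, and changes it by at most one. The counter starts at
zero and is never negative. Acceptance is by final state and counter zero. Let
$\Rocl:=\cone(\Dyck)$, where $\Dyck$ is the set of well-bracketed words over one pair of brackets.
These are the \emph{restricted} one-counter languages, those needing no zero tests.

I use the following standard facts \cite{Be79,GG70}.
\begin{itemize}
\item $\Lin$, $\Rocl$ and $\Ocl$ are principal cones closed under union, and $\Ocl=\afl(\Rocl)$.
\item $\afl(\Lin)$ consists of the languages obtained from a regular language by substituting
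  linear languages for its letters.
\item $\afl(\{U\})\subseteq\cone((U\#)^*)$, where $\#$ is a fresh letter.
\end{itemize}

\begin{theorem}\label{thm:main}
There are languages $L_1,L_2,\ldots\in\Lin\cap\Rocl$ such that each $U\in\afl(\Lin)\cap\Ocl$
satisfies $L_m\leq U$ for only finitely many $m$.
\end{theorem}

\begin{corollary}\label{cor:principal}
The cones $\Lin\cap\Rocl$ and $\Lin\cap\Ocl$ are not principal. The intersection
$\afl(\Lin)\cap\Ocl$ of two principal full AFLs is principal neither as a cone nor as a full AFL.
\end{corollary}
\begin{proof}
A cone generator of any of these three families would lie in $\afl(\Lin)\cap\Ocl$ and dominate
every $L_m$. If $U$ generated the last family as a full AFL, then $(U\#)^*$ would generate it as a
cone.
\end{proof}

\begin{corollary}
There are two context-free languages without a greatest lower bound w.r.t.\ $\leq$.
\end{corollary}
\begin{proof}
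A greatest lower bound of $\Dyck$ and a generator of $\Lin$ would generate $\Lin\cap\Rocl$.
\end{proof}

\section{The languages $L_m$}\label{sec:languages}

Fix $m\geq 1$, and let $a,b$ range over the \emph{indices} $1,\ldots,m$. For each index there are
ten letters $x_a,e_a,c_a,p_a,q_a,r_a,s_a,d_a,u_a,y_a$. The \emph{frame} is the regular language
\[
x_1^*\cdots x_m^*\;\, e_1^*\cdots e_m^*\;\{c_1,\ldots,c_m\}^*\;
\prod_{a=1}^m\bigl(p_a^*q_a^*r_a^*s_a^*\bigr)\;
\{d_1,\ldots,d_m\}^*\; u_m^*\cdots u_1^*\;\, y_m^*\cdots y_1^* .
\]
In a word of the frame, \emph{block $a$} is the factor matching $p_a^*q_a^*r_a^*s_a^*$. The
\emph{$p_a$-zone} is the factor matching $p_a^*$, and likewise for the other starred letters.

A \emph{form} $f$ is an integer linear combination of letters. Its value $f(z)$ on a word $z$ is
obtained by replacing each letter by its number of occurrences in $z$. Let
\begin{align*}
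P_a &:= x_a+e_a+c_a+p_a-s_a-d_a-u_a-y_a,\\
Q_a &:= e_a+c_a+q_a-r_a-d_a-u_a .
\end{align*}

\begin{definition}
A word $z$ of the frame is
\begin{itemize}
\item \emph{consistent} if $P_a(z)=Q_a(z)=0$ and $(p_a-q_a)(z)\geq 0$ for all $a$,
\item \emph{admissible} if $\sum_{b\leq a}(y_b-x_b)(z)\geq 0$ for all $a$.
\end{itemize}
The language $L_m$ consists of the words of the frame that are inconsistent or admissible.
\end{definition}

\begin{proposition}\label{pr:both}
$L_m\in\Lin\cap\Rocl$.
\end{proposition}
\begin{proof}
In each of the forms $P_a$, $Q_a$ and $p_a-q_a$, the frame places all letters with coefficient $1$
before all letters with coefficient $-1$. So the inconsistent words make up a finite union of
languages dominated by $\{0^i1^j\mid i\neq j\}$ or $\{0^i1^j\mid i<j\}$. This union lies in
$\Lin\cap\Rocl$.

A word of the frame is admissible iff, whenever its $i$-th letter is $x_a$, its $i$-th letter from
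the right is some $y_b$ with $b\leq a$. Take the linear grammar with start symbol $S$ and rules
$S\to x_aSy_b$ for $b\leq a$, $S\to T$, $T\to\varepsilon$, and $T\to\gamma T$ for each letter
$\gamma\notin\{x_1,\ldots,x_m\}$. Intersecting its language with the frame yields the admissible
words. Thus $L_m\in\Lin$.

Now read each $p_a$ and $r_a$ as an opening bracket and each $q_a$ and $s_a$ as a closing bracket,
erasing all other letters. The words of the frame that become a prefix of a word in $\Dyck$ form a
language in $\Rocl$. It suffices to show that a consistent word $z$ has this property iff it is
admissible. Since $(P_a-Q_a)(z)=0$, block $a$ changes the bracket depth by
\[ (p_a-q_a+r_a-s_a)(z)=(y_a-x_a)(z). \]
So $z$ is admissible iff the depth is nonnegative at the end of each block. As $(p_a-q_a)(z)\geq0$,
the least depth within a block is attained at one of its ends.
\end{proof}

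\section{Folding automata}\label{sec:folding}

\begin{definition}
A \emph{folding automaton} over an alphabet $\Gamma$ is a nondeterministic finite automaton over
$\{\gamma\lf,\gamma\rt\mid\gamma\in\Gamma\}\cup\{\$\}$. For a word $\theta$ without $\$$, let
$\fold(\theta)\in\Gamma^*$ list the letters tagged $\mathsf L$ in their given order, followed by
those tagged $\mathsf R$ in reverse order. Furthermore,
$\fold(\theta_1\$\cdots\$\theta_l):=\fold(\theta_1)\cdots\fold(\theta_l)$; the $\theta_i$ are called
\emph{pieces}. The automaton \emph{produces} the folds of the words it accepts.
\end{definition}

\begin{example}
An automaton accepting $(0\lf0\rt+1\lf1\rt)^*$ produces the binary palindromes of even length. One
accepting $((0\lf1\rt)^*\$)^*$ produces $\{0^i1^i\mid i\geq0\}^*$.
\end{example}

A linear grammar is in essence a folding automaton that does not use $\$$. As regular languages are
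closed under regular substitution, each language in $\afl(\Lin)$ is produced by a folding automaton.
So, in view of Proposition~\ref{pr:both}, Theorem~\ref{thm:main} follows from this bound.

\begin{theorem}\label{thm:bound}
Let $U\in\Ocl$ be produced by a folding automaton with $N$ states. If $L_m\leq U$ then
$m\leq 2N+2$.
\end{theorem}

From here on I fix such a $U$, and write $L_m=\psi(V)$ with
$V=\varphi^{-1}(U)\cap R\subseteq\Delta^*$. A letter $\gamma\in\Delta$ is \emph{visible} if
$\psi(\gamma)\neq\varepsilon$.

The language $\varphi^{-1}(U)$ is again produced by a folding automaton with $N$ states. Namely,
replace each letter on a transition by its preimages, keeping the tag, and add to each state loops
$\gamma\lf$ and $\gamma\rt$ for all $\gamma$ with $\varphi(\gamma)=\varepsilon$. Let $A,A'$ range
over the states of this automaton. Let $t,t',t''$ range over the states of a complete deterministic
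automaton for $R$, with initial state $t_0$, and write $t\gamma$ for the $\gamma$-successor of $t$.

\begin{definition}
The \emph{product graph} has the vertices $(t,A,t',t'')$ and the labelled edges
\[
\begin{array}{r@{\ }c@{\ }l@{\qquad}l}
(t,A,t',t'') &\xrightarrow{\gamma\lf}& (t\gamma,A',t',t'') & \text{if } A\xrightarrow{\gamma\lf}A',\\
(t,A,t'\gamma,t'') &\xrightarrow{\gamma\rt}& (t,A',t',t'') & \text{if } A\xrightarrow{\gamma\rt}A',\\
(t,A,t,t'') &\xrightarrow{\ \$\ }& (t'',A',t',t') & \text{if } A\xrightarrow{\ \$\ }A'.
\end{array}
\]
Edges of the first two kinds are \emph{left} and \emph{right} edges. A \emph{run} is a path from a
vertex $(t_0,A,t',t')$ with $A$ initial to a vertex $(t,A',t,t'')$ with $A'$ and $t''$ final. Its
\emph{word} $v$ is the fold of its label, and its \emph{image} is $\psi(v)$.
\end{definition}

Think of each piece as being written by two heads, which start at its ends and move towards each
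other until they meet. The components $t$, $t'$ and $t''$ are the states of the automaton for $R$
after reading $v$ up to the left head, up to the right head, and up to the end of the current piece.
The words of runs are exactly the elements of $V$. In particular, \emph{the image of every run lies
in $L_m$}. I measure the positions $i\leq j$ of the heads in the image, where position $i$ lies just
after the $i$-th letter. So only edges with a visible letter move a head.

The \emph{left graph} has vertices $(t,A)$, and an edge from $(t,A)$ to $(t\gamma,A')$ for each
transition $A\xrightarrow{\gamma\lf}A'$. The \emph{right graph} has vertices $(A,t')$, and an edge
from $(A,t'\gamma)$ to $(A',t')$ for each transition $A\xrightarrow{\gamma\rt}A'$. Let $n\geq1$
bound the numbers of vertices and edges of all three graphs.

\begin{observation}\label{obs:splice}
Where a run visits $(t,A,t',t'')$ one can splice in any closed path of the left graph at $(t,A)$, or
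of the right graph at $(A,t')$. The result is again a run.
\end{observation}

\section{Two properties of one-counter automata}\label{sec:counter}

As $\Ocl$ is a cone, $V$ is accepted by a one-counter automaton, say with $C$ states. I use this
automaton only through the two lemmas below. The first one limits the amount of invisible padding
that the transducer can insist on.

\begin{definition}
Let $e$ be one of the letters $p_a$ or $u_a$. An \emph{$e$-gap} of $v\in\Delta^*$ is the (possibly
empty) factor between two consecutive visible letters that both have image $e$. The word $v$ is
\emph{$g$-lean} if, for each such $e$, at most $g$ of its $e$-gaps are longer than $g$.
\end{definition}

\begin{lemma}\label{lem:lean}
There is a number $g$ such that each word of $L_m$ is the image of a $g$-lean word of $V$.
\end{lemma}
\begin{proof}
I use the following theorem \cite{BL81,GMM12}. For each context-free language $Z$ there are words
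$\omega_1,\ldots,\omega_l$ such that each word of $Z$ has a permutation in
$Z\cap\omega_1^*\cdots\omega_l^*$.

Given $e$ and states $S,S'$ of the counter automaton, let $Z$ consist of the words
$\triangleright^iw\,\triangleleft^j$ such that $\psi(w)\in e^*$ and the automaton can go from the
configuration $(S,i)$ to $(S',j)$ reading $w$. This is a one-counter language, hence context-free.
Apply the theorem, and erase $\triangleright$ and $\triangleleft$ from the words $\omega_i$. Then
each such $w$ can be replaced by a word $w'\in\omega_1^*\cdots\omega_l^*$ with the same image that
connects the same two configurations.

If $\omega_i$ has no visible letter, its power within $w'$ meets at most one gap. Otherwise that
power contributes fewer than $2|\omega_i|$ letters to any gap. So at most $l$ gaps of $w'$ are
longer than $2\sum_i|\omega_i|$. Let $g$ bound these two numbers for the finitely many choices of
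$e,S,S'$. Given an accepting computation on a word of $V$, perform this replacement for each $e$ on
the factor stretching from the first to the last letter with image $e$. These factors are disjoint.
\end{proof}

I fix this $g$, and simply speak of \emph{lean} words.

\begin{lemma}\label{lem:tail}
Suppose that from the configuration $(S,i)$ the counter automaton accepts a word with image $z$, and
$i\geq(C+1)(|z|+1)$. Then from $(S,i+C!)$ it also accepts a word with image $z$.
\end{lemma}
\begin{proof}
Consider the moments at which the counter first takes the values $i,i-1,\ldots,1$. Among these are
$C+1$ consecutive ones between which no visible letter is read. At two of them the state is the
same. Between those two the counter drops by some $\delta$ with $1\leq\delta\leq C$, and up to the
second it is positive throughout. Starting from $(S,i+C!)$, perform the same computation, with
$C!/\delta$ additional repetitions of this part.
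\end{proof}

\section{Rigid forms}\label{sec:rigid}

An assignment $w$ of integers to the edges of the product graph determines a signed number of
occurrences of each letter of the frame, by taking images of labels. Let its \emph{defect}
$\dft(w)\in\Z^{2m}$ list the resulting values of $P_1,Q_1,\ldots,P_m,Q_m$. The defect of a path is
that of its edge multiplicities. A \emph{circulation} is an assignment, possibly with negative
values, whose inflow equals its outflow at each vertex. For a set $F$ of edges, let
$\Lambda_F\subseteq\Z^{2m}$ be the group of defects of the circulations that vanish outside $F$.

\begin{definition}
A form $f=\sum_a(\alpha_aP_a+\beta_aQ_a)$, seen as a linear function of the defect, is
\emph{$F$-rigid} if it vanishes on $\Lambda_F$. Its \emph{norm} is the largest of the numbers
$|\alpha_a|,|\beta_a|$.
\end{definition}

There are finitely many sets $F$. Moreover, $\Lambda_F$ has finite index in the group of all integer
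vectors on which the $F$-rigid forms vanish. So there are integers $\nu,K\geq1$ such that for every $F$
\begin{enumerate}
\item[(R1)] the $F$-rigid forms have a basis over $\mathbb{Q}$ consisting of integer forms of norm
  at most $\nu$, and
\item[(R2)] each vector in $K\Z^{2m}$ on which all $F$-rigid forms vanish belongs to $\Lambda_F$.
\end{enumerate}
Put $K':=K\cdot(4\nu n)!$. Let $D\geq1$ be a parameter, to be chosen in Section~\ref{sec:proof}.
None of the constants introduced so far depends on $D$. Put $D':=K'D(1+2\nu n)$, and take
$H\geq K'D$ so large that for every $F$
\begin{enumerate}
\item[(R3)] each vector in $\Lambda_F\cap[-D',D']^{2m}$ is the defect of a circulation that vanishes
  outside $F$ and takes its values in $[-H,H]$.
\end{enumerate}

\begin{definition}
An edge is \emph{frequent} in a run if the run uses it more than $H$ times. A form is \emph{rigid}
for a run if it is $F$-rigid for the set $F$ of its frequent edges.
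\end{definition}

\begin{lemma}\label{lem:level}
Let $f$ be rigid for a run, with norm at most $2\nu$. Let $h(i)$ be the value of $f$ on the first
$i$ letters of the image, and put $B:=4\nu n(nH+1)$. Then
\begin{enumerate}
\item[(a)] $|h|\leq B$ at the ends of each piece, and
\item[(b)] $|h(i)-h(j)|\leq B$ whenever the heads are at positions $i$ and $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each subpath of the run decomposes into simple cycles and one simple path, all of length at most
$n$. On a cycle of frequent edges $f$ vanishes, and there are at most $nH$ other cycles. Each letter
has a coefficient of absolute value at most $4\nu$ in $f$. So $|f|\leq B$ on each subpath. For (a)
apply this to an initial sequence of pieces, and for (b) to the remainder of the current piece.
\end{proof}

\section{The test words}\label{sec:test}

Let $B':=(2B+1)(g+1)$ and $k:=m(B'+1)(n+2)$. Define
\[ W_0:=\varepsilon,\qquad W_a:=(W_{a-1}c_a)^k,\qquad W:=W_m, \]
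and let $\overline W$ be the mirror image of $W$, with each $c_a$ replaced by $d_a$. Furthermore, put
\[ J:=|W|+B+1,\qquad E:=8\nu(mK'D+|W|+mJ),\qquad M:=100E,\qquad G:=M^{2m+1}. \]
Note that $E$ is at least as large as each of $B$, $nH$, $8\nu$, $2\nu J$ and $2\nu(2B+1)$.

\begin{definition}
Let $X:=\{0,K',2K',\ldots,DK'\}^m$. For $\xi,\eta\in X$ the \emph{test word} $z(\xi,\eta)$ is
\[
x_1^{\xi_1}\cdots x_m^{\xi_m}\; e_1^{G}\cdots e_m^{G^m}\; W\,
\prod_{a=1}^m\Bigl(p_a^{M^{2a}}q_a^{M^{2a-1}}r_a^{M^{2a-1}-J}s_a^{M^{2a}-J}\Bigr)\,
\overline W\; u_m^{G^m+J}\cdots u_1^{G+J}\; y_m^{\eta_m}\cdots y_1^{\eta_1}.
\]
A run is \emph{critical} if its image is a test word that is not admissible.
\end{definition}

On $z(\xi,\eta)$ one has $P_a=\xi_a-\eta_a$ and $Q_a=0$. So the image of a critical run belongs to
$L_m$ only on account of a small defect. The next lemma says that the run has to prevent this defect
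from being repaired.

\begin{lemma}\label{lem:repair}
Let $\varrho$ be a critical run. Let $\varrho'$ be obtained from it by splicing in zero or more
closed paths, whose visible letters have images among the $c_b$ and $d_b$. If
$\dft(\varrho')\in K\Z^{2m}\cap[-D',D']^{2m}$, then some form that is rigid for $\varrho$ does not
vanish on $\dft(\varrho')$.
\end{lemma}
\begin{proof}
Suppose otherwise. By (R2) and (R3) there is a circulation on the frequent edges of $\varrho$, with
values in $[-H,H]$ and defect $-\dft(\varrho')$. Add it to the edge multiplicities of $\varrho'$.
The outcome is nonnegative, uses the same set of edges, and has the same balance at each vertex. By
Euler's theorem it gives the multiplicities of a path with the same ends as $\varrho'$. This path is
a run, so its image $z$ lies in $L_m$.

All $P_a$ and $Q_a$ vanish on $z$, and $(p_a-q_a)(z)\geq M^2-M-nH\geq0$. So $z$ is consistent. Each
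letter $x_b$ or $y_b$ occurs at most $K'D\leq H$ times in the image of $\varrho$, so no frequent edge
carries it. Hence the numbers of these letters are unchanged, and $z$ is not admissible. This
contradicts $z\in L_m$.
\end{proof}

\section{A critical run guards one index}\label{sec:one}

By Lemma~\ref{lem:level}, the two heads traverse the graph of $h$ at about the same height, without
ever stepping back. The test words are designed so that this is possible only if that graph has a
single summit. Here I call block $a$ \emph{active} for $f=\sum_a(\alpha_aP_a+\beta_aQ_a)$ if
$(\alpha_a,\beta_a)\neq(0,0)$.

\begin{definition}
The \emph{turns} of an active block $a$ are
\begin{itemize}
\item the three boundaries between its zones, if $\alpha_a\beta_a<0$;
\item the $q_a$- and $r_a$-zones together, forming one flat turn, if $\beta_a=0$;
\item the boundary between the $q_a$- and $r_a$-zones, in the remaining cases.
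\end{itemize}
The \emph{window} of a turn is the interval obtained by extending it with $2B+1$ letters on each side.
\end{definition}

As all zones of a block have length at least $M-J>4B+2$, the windows are pairwise disjoint.

\begin{proposition}\label{pr:summit}
Let $f\neq0$ have norm at most $2\nu$ and be rigid for a run whose image is a test word. Then
$f=\pm(\alpha P_a+\beta Q_a)$ for one index $a$ and $\alpha,\beta\geq0$.

Moreover, a single piece contains everything from $W$ to $\overline W$, and its heads meet within
the window of the only turn. While one of them is in $W$ or $\overline W$, the other is outside this
window.
\end{proposition}
\begin{proof}
Let $h$ be as in Lemma~\ref{lem:level}. Put $\kappa_a:=\alpha_a+\beta_a$,
$\ell_b:=\sum_{a\leq b}\kappa_aG^a$ for $0\leq b\leq m$, and $\ell:=\ell_m$. The $e_a$-zone adds
$\kappa_aG^a$ to $h$, block $a$ adds $\kappa_aJ$, and the $u_a$-zone subtracts $\kappa_a(G^a+J)$.
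So, by the choice of $E$, the function $h$ is within $E$ of $\ell$ on $W$, on $\overline W$ and at
the ends of all blocks. It is within $E$ of some $\ell_b$ on the $x$- and $y$-zones and at the ends
of the $e$- and $u$-zones.

Call an inner position \emph{extremal} if $h$ has a local maximum or minimum there, not necessarily
a strict one. On each zone $h$ is linear. Hence each extremal position either belongs to a turn, or
has a height within $E$ of some $\ell_b$.

\medskip\noindent
\emph{Claim 1:} No extremal position outside a given turn has a height within $B$ of the height of
that turn. Moreover, $|h|>B$ on each window.

Let block $a$ be active and start at height $h_0$. Its inner boundaries have the heights
\[ h_1=h_0+\alpha_aM^{2a},\qquad h_2=h_1+\beta_aM^{2a-1},\qquad h_3=h_1+\beta_aJ. \]
So the heights of different turns in this block differ by at least $J>B$. The height of each of its
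turns is within $2E$ of $\ell+T$, where $T$ is one of $\alpha_aM^{2a}$ and
$\alpha_aM^{2a}+\beta_aM^{2a-1}$, and $T\neq0$. Thus $T$ is a multiple of $M$ with
\[ M^{2a-1}\leq|T|\leq4\nu M^{2a}\leq M^{2a+1}/200\leq G/200. \]
Turns in different blocks therefore have different values of $T$, and their heights differ by at
least $M-4E>B$. Each $\ell_b$ is a multiple of $G$, so $\ell+T-\ell_b$ is a nonzero multiple of $M$.
Hence the height of a turn differs from each $\ell_b$ by at least $M-2E>E+B$. On a window, $h$
differs from the height of its turn by at most $2\nu(2B+1)\leq E$. Consequently,
\begin{equation}\label{eq:window}
|h-\ell_b|\geq M-3E\quad\text{on each window, for all $b$.}
\end{equation}
Taking $b=0$ completes the proof of the claim.

\medskip\noindent
By Lemma~\ref{lem:level}(a), each window thus lies inside one piece.

\medskip\noindent
\emph{Claim 2:} The heads of that piece meet within the window.

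If not, one head traverses the entire window while the other stays outside. Say the turn is a
maximum, of height $h^*$; the case of a minimum is symmetric. At both ends of the window
$h\leq h^*-2B-1$. By Lemma~\ref{lem:level}(b), the other head is below $h^*-B$ at the beginning and
at the end of the traversal. In between it reaches at least $h^*-B$, and never exceeds $h^*+B$. It
moves in one direction, skipping no position. So its highest position during this time is extremal,
contradicting Claim~1.

\medskip\noindent
It follows that each piece contains at most one window.

Suppose all $\kappa_a$ are $0$. Then $\ell=0$, and an active block $a$ has $\alpha_a\beta_a<0$.
Between its first and its last turn $|h|\geq M^{2a}-2\nu M^{2a-1}-E>B$. So its three windows lie in
one piece, a contradiction.

Thus some $\kappa_a$ is nonzero. As all $|\kappa_a|\leq4\nu<G/2$, one has $\ell\neq0$, and so
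$|\ell|\geq G$. From the start of $W$ to the end of $\overline W$ one has $|h-\ell|\leq E+G/200$, and
hence $|h|>B$. So this entire stretch lies in one piece, and there is only one turn. This means that
there is one active block, and that it satisfies $\alpha_a\beta_a\geq0$. Finally, if one head is in
$W$ or $\overline W$, the other is at a height within $E+B$ of $\ell$. By (\ref{eq:window}) it is
outside the window.
\end{proof}

\begin{corollary}\label{cor:guard}
The rigid forms of a critical run with image $z(\xi,\eta)$ are all proportional to one rigid form
$\alpha P_a+\beta Q_a$, where $1\leq\alpha\leq\nu$, $0\leq\beta\leq\nu$ and $\xi_a\neq\eta_a$.
\end{corollary}
\begin{proof}
Take a basis as in (R1). By Proposition~\ref{pr:summit} each member has, up to sign, the shape
$\alpha P_a+\beta Q_a$ with $\alpha,\beta\geq0$. If two members had different indices, their sum would
contradict that proposition. If two members had the same index $a$, then $P_a-Q_a$ would be rigid,
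contradicting it as well. By Lemma~\ref{lem:repair}, with $\varrho'=\varrho$, there is a member that
does not vanish on $z(\xi,\eta)$. Its value there is $\alpha(\xi_a-\eta_a)$.
\end{proof}

In this situation I say that the run \emph{guards} the index $a$. It does so \emph{on the left} if
$\xi_a<\eta_a$, and \emph{on the right} if $\xi_a>\eta_a$.

\section{Few states guard few indices}\label{sec:few}

A run that guards $a$ on the left may not overlook any occurrence of $c_a$. Yet it has to pass over
the letters $c_b$ with $b<a$ while its right head is at rest. So runs that guard different indices
need different states.

\begin{definition}
A \emph{stem} for $\xi\in X$ is a lean word $\pi\in\Delta^*$ with $\psi(\pi)=z(\xi,0)$. Let
$I(\pi)$ be the set of indices guarded by critical runs whose word has the prefix $\pi$.
\end{definition}

\begin{proposition}\label{pr:few}
$|I(\pi)|\leq2N$ for each stem $\pi$.
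\end{proposition}
\begin{proof}
All critical runs in this proof have a word with prefix $\pi$. I first show that at most $N$ indices
are guarded on the left.

Consider a run guarding an index $a\geq2$ on the left, by means of the form $\alpha P_a+\beta Q_a$ of
Corollary~\ref{cor:guard}. Let $h$ be the associated function and $\kappa:=\alpha+\beta$. The
definition of $W$ exhibits $k^{m-a+1}\geq k$ copies of $W_{a-1}$, each followed by $c_a$. Call them
\emph{segments}. Each segment consists of $k$ \emph{cells} $W_{a-2}c_{a-1}$. A cell contains all of
$c_1,\ldots,c_{a-1}$, and the occurrences of $c_1$ in $W$ are divided equally among the cells.

The \emph{trace} of a segment or cell is the part of the run from the edge writing its first letter
up to and including the edge writing its last letter. A cell is \emph{quiet} if its trace consists
of left edges only, and stays within one strongly connected component of the left graph.

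\medskip\noindent
\emph{Claim:} The fraction of cells that are not quiet is less than $1/m$.

By Proposition~\ref{pr:summit}, $W$ is written by the left head of one piece, while the right head
is beyond the window. There $h$ is non-increasing. On a segment preceded by $o$ occurrences of
$c_a$, the function $h$ has the constant value $\alpha\xi_a+\kappa(G^a+o)$. Along the $u_a$-zone it
decreases strictly, from $\alpha\xi_a+\kappa(G^a+J)$ to $\alpha\xi_a$. Since $J-o>B$ and $G>B$,
Lemma~\ref{lem:level}(b) confines the right head to the inner positions of the $u_a$-zone. These
correspond to the $u_a$-gaps of $\pi$.

Different segments have different heights, and so have different $u_a$-gaps. During the trace of a
segment the right head only visits gaps whose height is within $B$ of that of the segment. So each
segment involves at most $2B+1$ gaps, and each gap at most $2B+1$ segments. As $\pi$ is lean, at most
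$(2B+1)g\leq B'$ segments involve a gap longer than $g$.

The trace of any other segment contains at most $(2B+1)(g+1)=B'$ right edges. These cut it into at
most $B'+1$ paths of the left graph, each with fewer than $n$ edges that leave a strongly connected
component. So at most $B'+(B'+1)n$ of its cells are not quiet. Altogether the fraction of such cells
is at most $(2B'+(B'+1)n)/k<1/m$. This proves the claim.

\medskip\noindent
Now suppose that $N+1$ indices are guarded on the left, and pick a run for each. By the claim, some
occurrence of $c_1$ in $W$ lies in a quiet cell for each of those runs that guards an index
$\geq2$. For each of the $N+1$ runs consider the vertex $(t,A)$ of the left graph from which it
writes this occurrence. The state $t$ is determined by $\pi$, and there are $N$ possibilities for
$A$. So two of the runs, guarding indices $a<a'$, use the same vertex $(t,A)$.

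The quiet cell of the run guarding $a'$ contains $c_a$. Hence the left graph has a closed path
$\sigma$ at $(t,A)$, of length at most $2n$, whose image contains $c_a$. By
Observation~\ref{obs:splice}, any number of copies of $\sigma$ can be spliced into the run $\varrho$
that guards $a$. The resulting images lie in the frame, so the image of $\sigma$ consists of letters
$c_b$ only.

Let $z(\xi,\eta)$ be the image of $\varrho$, and $f=\alpha P_a+\beta Q_a$ its rigid form from
Corollary~\ref{cor:guard}. The value $f(\sigma)$ of $f$ on the image of $\sigma$ lies between $1$ and
$4\nu n$. The value $\alpha(\xi_a-\eta_a)$ of $f$ on $z(\xi,\eta)$ is a negative multiple of
$K'=K\cdot(4\nu n)!$. So
\[ l:=\alpha(\eta_a-\xi_a)/f(\sigma) \]
is a positive multiple of $K$, with $l\leq\nu K'D$. Splice $l$ copies of $\sigma$ into $\varrho$.
The defect of the resulting run lies in $K\Z^{2m}$, and its entries have absolute value at most
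$K'D+2nl\leq D'$. Moreover $f$, and thereby each form that is rigid for $\varrho$, vanishes on it.
This contradicts Lemma~\ref{lem:repair}.

\medskip\noindent
Next let a run guard $a$ on the right. Its right head writes $\overline W$ backwards, thus following
the pattern of $W$, while the left head is before the window. There $h$ is non-decreasing. After $o$
occurrences of $d_a$ the right head is at height $\alpha\xi_a+\kappa(G^a+J+o)$. At the start of the
$p_a$-zone $h$ lies between $\alpha\xi_a+\kappa G^a$ and $\alpha\xi_a+\kappa(G^a+|W|)$. Along that
zone $h$ increases strictly, by at least $M^2$ in total, since $\alpha\geq1$. As $J-|W|>B$ and
$M^2>\kappa(J+|W|)+B$, the left head is confined to the inner positions of the $p_a$-zone.

So the argument above applies with the roles of the heads exchanged, using the $p_a$-gaps and the
right graph. The component $t'$ of the vertex from which a given letter of $\overline W$ is written
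is again determined by $\pi$. This time $\sigma$ inserts letters $d_b$, and both $f(\sigma)$ and
$\eta_a-\xi_a$ are negative, so that $l$ is again positive. Hence at most $N$ indices are guarded on
the right.
\end{proof}

\section{The counter forces an unguarded index}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Suppose $m\geq2N+3$. For each $\xi\in X$ the word $z(\xi,\xi)$ is admissible. By
Lemma~\ref{lem:lean} it is the image of a lean word $\pi_\xi\tau_\xi\in V$, which I split just after
the last letter with image $u_1$. Then $\pi_\xi$ is a stem for $\xi$, and
$\psi(\tau_\xi)=y_m^{\xi_m}\cdots y_1^{\xi_1}$ has length at most $mK'D$. Let $(S_\xi,i_\xi)$ be the
configuration of the counter automaton after $\pi_\xi$ in an accepting computation on this word, and
put $i_0:=(C+1)(mK'D+1)$.

Let the \emph{type} of $\xi$ consist of
\begin{enumerate}
\item the state $S_\xi$, the number $\min(i_\xi,i_0)$, and the residue of $i_\xi$ modulo $C!$,
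\item the number $\sum_a\sum_{b\leq a}\xi_b$, and
\item the set $I(\pi_\xi)$, together with the values $\xi_a$ for $a\in I(\pi_\xi)$.
\end{enumerate}
By Proposition~\ref{pr:few} there are at most
\[ C\,(i_0+1)\,C!\;\cdot\;(m^2K'D+1)\;\cdot\;2^m(D+1)^{2N} \]
types. Since $C$, $K'$ and $m$ do not depend on $D$, this is $O(D^{2N+2})$, whereas $|X|=(D+1)^m$.
Choose $D$ so large that two different $\xi,\eta\in X$ have the same type, say with
$i_\xi\geq i_\eta$.

By the first item, $S_\xi=S_\eta$, and either $i_\xi=i_\eta$, or $i_\eta\geq i_0$ and $i_\xi-i_\eta$
is a multiple of $C!$. Applying Lemma~\ref{lem:tail} as often as needed, from $(S_\xi,i_\xi)$ the
counter automaton accepts a word $\tau$ with the same image as $\tau_\eta$. So $\pi_\xi\tau\in V$,
and this word has the image $z(\xi,\eta)$.

The partial sums $\sum_{b\leq a}(\eta_b-\xi_b)$ are not all zero, and by the second item they add up
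to zero. So one of them is negative, and $z(\xi,\eta)$ is not admissible. Thus $\pi_\xi\tau$ is the
word of a critical run. By Corollary~\ref{cor:guard} this run guards an index $a$ with
$\xi_a\neq\eta_a$. But then $a\in I(\pi_\xi)$, so $\xi_a=\eta_a$ by the third item, a contradiction.
\end{proof}

\section{Related work}\label{sec:related}

The closest earlier work is that of Brandenburg \cite{Br88}, on intersections of families defined
by stacks, queues and counters, and of Wagner \cite{Wa86}, on the intersection of the linear and the
single-reset languages. There the issue is whether an intersection coincides with one particular
cone. For that, a single separating language suffices. Theorem~\ref{thm:main} rules out every
candidate for a generator, about which nothing is known except that it has acceptors of both kinds.

Boasson \& Nivat \cite{BN77} showed that no linear language generates all others when only inverse
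morphisms and intersections with regular languages are allowed. Once direct morphisms are allowed
too, $\Lin$ does have a generator. Theorem~\ref{thm:bound} shows that the size of a linear acceptor
remains an obstacle even then, as long as the dominating language must also be accepted by a
counter.

Several tools used above are classical. Adding to a language all words that violate one of a list of
simple constraints goes back to the invalid computations of Hartmanis \cite{Ha67}. The passage from
edge multiplicities to runs in Lemma~\ref{lem:repair} is the familiar flow description of Parikh
images, as in \cite{SSMH04}. Lemma~\ref{lem:tail} is a pumping argument for counters in the style of
Valiant \& Paterson \cite{VP75}, and Lemma~\ref{lem:lean} rests on the theorem on bounded
sublanguages of \cite{BL81,GMM12}.

Both lemmas of Section~\ref{sec:counter} are specific to counters. So my proof does not decide
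whether the intersection of the linear and the single-reset languages is principal. I leave this
for future work.

\end{document}
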